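# Optimal Competitive Search on Trees Is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher starts at the root of a known graph and walks until it finds a target hidden at an unknown vertex. The *search ratio* is the best achievable worst-case ratio between the distance walked and the target's distance from the root. The *randomised search ratio* is its analogue in expectation. Koutsoupias, Papadimitriou and Yannakakis proved in 1996 that both are NP-complete to compute on general graphs, leaving the case of trees open. We prove that both problems are NP-complete on trees, even with unit edge lengths. Neither ratio has a fully polynomial approximation scheme on trees unless P = NP.

## 1 Introduction

Many search tasks, such as locating a fault in a network or an object in a mapped building, take place in an environment that is fully known apart from the position of the target. When no reliable prior is available, it is natural to let an adversary choose this position. The searcher is then compared with an agent who walks straight to it.

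Koutsoupias, Papadimitriou and Yannakakis [11] formalised this as the *search ratio* $\sigma$ and the *randomised search ratio* $\rho$ of a rooted graph. They showed that both are NP-complete and MAXSNP-hard, and gave approximation algorithms. They also related $\rho$, by duality, to the *travelling repairman problem* (TRP), in which the target's distribution is known.

Trees are the basic case not covered by their hardness results. On a tree, routing is trivial and the only decision is when to abandon one branch for another. Sitters [12] proved that the TRP is NP-hard on edge-weighted trees. To our knowledge, however, the complexity of $\sigma$ and $\rho$ on trees has remained open, with or without edge weights. In this paper, we resolve both questions.

**Contributions and challenges.** We prove that computing $\sigma$ (Theorem 1) and computing $\rho$ (Theorem 2) are NP-complete on trees with unit edge lengths. This holds even if every root-to-leaf path has at most four vertices with more than one child.

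There are two obstacles. First, a bound on the ratio gives *every* vertex a deadline proportional to its depth, so a reduction cannot choose deadlines and distances independently. We separate the two with *clocks*, which are large bundles of leaves that use up almost all the available time. Second, a randomised searcher only has to meet deadlines on average, so exact packing arguments fail. Instead, we construct a distribution for the adversary whose best responses encode minimum vertex covers. A symmetry of the instance lets us set all deadlines without knowing a solution.

**Related work.** Ausiello et al. [4] study search ratios on weighted graphs, Fleischer et al. [8] in unknown environments, and Angelopoulos and Lidbetter [2] in continuous networks. If retracing an edge is free (*expanding search*), then the deterministic ratio of a tree is attained by visiting vertices in order of depth [1]. Hardness of the TRP does not transfer directly to $\rho$, since the adversary's distribution is not part of the input.

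Our deterministic construction simulates sequencing with deadlines and set-up times [6]. It passes through an interval packing problem of a kind already known to be strongly NP-hard [5,7]. Our randomised construction simulates the joint replenishment problem, shown NP-hard in [3], and uses the exchange argument behind Smith's rule [14]. The reductions below do not depend on those hardness results.

## 2 Preliminaries

### 2.1 Search Ratios

Let $T$ be a tree with root $o$, unit edge lengths and $|T|\ge2$ vertices. We write $d(z)$ for the depth of vertex $z$.

**Definition 1 (Search).** A *search* is a finite walk $\omega$ from $o$ that visits every vertex. We write $t_\omega(z)$ for the number of steps until $z$ is first visited. A *randomised search* is a finitely supported distribution over searches.

**Definition 2 (Search ratios).** With $\pi$ ranging over randomised searches,
$$\sigma(T)=\min_\omega\max_{z\ne o}\frac{t_\omega(z)}{d(z)},\qquad \rho(T)=\min_\pi\max_{z\ne o}\frac{\mathbb E_{\omega\sim\pi}[t_\omega(z)]}{d(z)}.$$

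It is enough to consider searches that follow shortest paths between consecutive first visits. There are finitely many of these, and they have $t_\omega(z)\le|T|^2$.

### 2.2 Source Problems

We use two NP-complete problems [10]. The first is graph 3-colourability. The second is *3-Partition*, in the following form. Given positive integers $a_1,\dots,a_n,m,g$ in unary, with $\sum_i a_i=mg$, can the $a_i$ be split into $m$ groups, each of sum $g$?

## 3 Deadlines, Brooms and Clocks

A *descent* is a step away from the root, and it *enters* the vertex at which it ends. Let $\kappa_\omega(z)$ be the number of descents up to and including the first visit to $z$. We omit $\omega$ when it is clear.

**Lemma 1 (Deadline form).** We have $\sigma(T)\le2K-1$ iff some search has $\kappa(z)\le Kd(z)$ for all $z$. Likewise, $\rho(T)\le 2K-1$ iff some randomised search has $\mathbb E[\kappa(z)]\le Kd(z)$ for all $z$.

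*Proof.* On reaching $z$, the walk has made $d(z)$ more descents than ascents. Hence $t_\omega(z)=2\kappa_\omega(z)-d(z)$. ∎

From now on, we measure time in descents. Lower bounds on $\rho$ come from letting the adversary commit to a distribution first.

**Lemma 2 (Adversary certificates).** Let $\mu\ge0$ be vertex weights and let $\eta>0$. If every search satisfies $\sum_z\mu(z)(\kappa(z)-Kd(z))\ge\eta$, then
$$\rho(T)\ge2K-1+\frac{2\eta}{\sum_z\mu(z)d(z)}.$$

*Proof.* For any randomised search, $\max_{z\ne o}\mathbb E[\kappa(z)]/d(z)\ge\sum_z\mu(z)\mathbb E[\kappa(z)]\big/\sum_z\mu(z)d(z)$. Now use $t=2\kappa-d$. ∎

**Definition 3 (Broom).** A *broom* of depth $h$ attached at a vertex $z$ consists of a new path from $z$ down to depth $h-1$, together with leaves at depth $h$ attached to the end of this path. The new path vertices form its *handle*, and the leaves are its *bristles*. The *skeleton* of a tree is its set of non-root, non-leaf vertices.

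Both reductions use two kinds of broom. *Job brooms* encode the instance. *Clock brooms* are attached at the root, and have so many bristles that the order in which they are swept is essentially forced. A searcher who leaves a subtree to serve a clock must pay to enter it again. The path leading to the subtree therefore acts as a set-up cost.

## 4 Deterministic Search

We fix a 3-Partition instance and first rewrite it in terms of intervals. Let $R=n+m$ and $F=\{1,\dots,n\}\times\{1,\dots,m\}$. For $f=(i,j)\in F$, let $a_f=a_i$ and $I_f=\{i,\dots,n+j-1\}$. Define capacities
$$c_x=a_1+\dots+a_x\quad(0\le x\le n),\qquad c_{n+j}=(m-j)g\quad(0\le j\le m),$$
and let $c^*=\sum_xc_x$. For $F'\subseteq F$, write $\mathrm{load}_{F'}(x)=\sum_{f\in F':\,x\in I_f}a_f$. We call $F'$ a *packing* if $\mathrm{load}_{F'}(x)\le c_x$ for all $x$ and $\sum_{f\in F'}a_f|I_f|\ge c^*$.

**Lemma 3 (Interval form).** A packing exists iff the 3-Partition instance is positive.

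*Proof.* Since $\sum_x\mathrm{load}_{F'}(x)=\sum_{f\in F'}a_f|I_f|$, the set $F'$ is a packing iff its load equals $c_x$ everywhere. Taking consecutive differences, this says that each $i$ occurs in exactly one pair of $F'$, and that $\sum_{i:(i,j)\in F'}a_i=g$ for each $j$. ∎

**The reduction.** Set
$$b=2nm+2R+1,\qquad S=2Rb+1,\qquad s_f=S\,a_f|I_f|,\qquad D=2+\max_fs_f.$$

**Definition 4 (Packing tree).** For each $f=(i,j)$, the tree $T$ has a path of $s_f$ edges from the root, called the *stem* of $f$. Two job brooms are attached at its end:

- $A_f$, of depth $D+2i-1$, with $U$ bristles;
- $B_f$, of depth $D+2(n+j)-1$, with $a_fU$ bristles.

For $0\le y\le2R$, it also has a clock broom $C_y$ of depth $D+y$ with $N_y$ bristles.

There are $b$ brooms, and the skeleton does not depend on $U$ or the $N_y$. Let $Z$ be its size, and let $Z'$ be the number of skeleton vertices outside the handle of $C_0$. Set
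$$Q=Z+Z'+\sum_fs_f-Sc^*,\qquad U=Q+1.$$
Since $\mathrm{load}_F(x)\ge c_x$ for all $x$, we have $Q\ge Z$. Let $L_y$ be the number of job bristles of depth at most $D+y$. Finally, define
$$J_y=L_y+Uc_{\lceil y/2\rceil}+Q,\qquad K=U+\max_yJ_y,\qquad N_0+\dots+N_y=K(D+y)-J_y.\tag{1}$$
Every $N_y$ is at least $U$, and $T$ is constructible in polynomial time.

**Lemma 4 (Packings and searches).** A packing exists iff $\sigma(T)\le2K-1$.

*Proof (Sketch).* Sweeping $B_f$ together with $A_f$ saves one pass along the stem, but performs $a_fU$ units of work ahead of time throughout $I_f$. The intermediate clocks bound this work by the capacities. The last clock forces a total saving of at least $Sc^*$, up to an error smaller than $S$. Full proof in Appendix A.

**Theorem 1 (Deterministic search ratio).** Given a rooted tree $T$ with unit edge lengths and a rational $\theta$, deciding whether $\sigma(T)\le\theta$ is NP-complete.

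*Proof.* The order of first visits is a certificate. Hardness follows from Lemmas 3 and 4. ∎

## 5 Randomised Search

All construction parameters are redefined in this section. Given a graph $G$, let $H$ be the Cartesian product of $K_3$ with two disjoint copies of $G$. Number its vertices $1,\dots,n$, and write its edges as $e=uv$ with $u<v$. We use a classical reformulation of colouring.

**Lemma 5 (Balanced covers).** If $G$ is 3-colourable, then $H$ splits into three independent sets of size $n/3$. Otherwise, every vertex cover of $H$ has at least $2n/3+2$ vertices.

*Proof.* A colouring $\chi$ gives the three sets $\{(w,\chi(w)+j\bmod3)\}_w$, for $j=0,1,2$. Conversely, an independent set meets each triangle $\{w\}\times K_3$ at most once. If it meets all these triangles in one copy of $G$, then it defines a colouring. ∎

The clocks will divide time into *phases*, one for each vertex of $H$ and two initial ones. All job brooms lie below a common *trunk*, which is paid for in every phase that uses it. An edge $uv$ will be cheapest either with one visit in phase $u$, or with two visits in phases $0$ and $v$. The phases that use the trunk then form a vertex cover.

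**The reduction.** Let $b=2|E(H)|+n+2$, and set
$$S=b(6n+19)+5,\quad Q=4nS,\quad s_e=Q\,uv(v-u),\quad D=2(S+Qn^3),$$
$$D^+=D+6n+6,\quad Z=bD^+,\quad \Gamma=(n+5)Z,\quad M=\Gamma^3,\quad W=QM.$$
Let $p_{-1}=0$, let $p_y=D+6y$ for $0\le y\le n$, and let $p_{n+1}=p_n+6M$.

**Definition 5 (Cover tree).** The tree $T$ has a trunk of $S$ edges from the root. For each $e=uv$, a stem of $s_e$ edges leaves the end of the trunk. Two job brooms are attached at the end of this stem:

- $A_e$, of depth $D+4u$, with $(v-u)W$ bristles, each assigned *centre* $0$;
- $B_e$, of depth $D+4u+2v$, with $uW$ bristles, each assigned centre $v$.

For $0\le y\le n+1$, there is a clock broom $C_y$ of depth $d_y=(p_{y-1}+p_y)/2$ with $N_y$ bristles.

A non-root vertex is *ordinary* if it is not a clock bristle. A skeleton vertex is *shallow* if its depth is at most $D^+$, and *deep* otherwise. There are $b$ brooms, so at most $Z$ vertices are shallow. All deep vertices lie on the handle of $C_{n+1}$. A shallow vertex outside the handle of $C_0$ is *guarded*.

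**Calibrating the clocks.** Phase $-1$ precedes the bristles of $C_0$. For $0\le x\le n$, phase $x$ lies between the bristles of $C_x$ and those of $C_{x+1}$. For each ordinary vertex $z$, we define a *nominal* number $a_x(z)$ of descents into $z$ in phase $x$. Unlisted values are zero.

| Vertex $z$ | Nominal descents |
|---|---|
| Handle of $C_y$ | $1$ in phase $y-1$ |
| Trunk | $1$ in phase $0$; $2/3$ in each phase $1,\dots,n$ |
| Stem of $uv$ | $2/3$ in phase $u$; $1/3$ in each of phases $0$ and $v$ |
| Handle and bristles of $A_{uv}$ | $2/3$ in phase $u$; $1/3$ in phase $0$ |
| Handle and bristles of $B_{uv}$ | $2/3$ in phase $u$; $1/3$ in phase $v$ |
| Any guarded vertex, in addition | $1-(d(z)-1)/D^+$ in phase $-1$ |

These numbers do not depend on a colouring. The depths were chosen so that
$$d(z)=\sum_xa_x(z)\,p_x\qquad\text{for every job bristle }z.\tag{2}$$

Let $E$ be $n+2$ times the number of ordinary vertices, and let $K=E^4$. Write $\alpha_y=\sum_{x<y}\sum_za_x(z)\le E$. We now define
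$$P_{-1}=0,\qquad P_y=\lfloor2Kd_y-2\alpha_y-3\rfloor-P_{y-1},\qquad N_y=P_y-P_{y-1}.\tag{3}$$
All parameters are polynomial in $n$, so $T$ is constructible in polynomial time.

**Lemma 6 (Completeness).** If $G$ is 3-colourable, then $\rho(T)\le2K-1$.

*Proof (Sketch).* Use a uniformly random one of the three vertex covers given by Lemma 5. This realises the nominal numbers in expectation, so every deadline is met up to a small error. A rare preliminary tour removes the error. Full proof in Appendix B.2.

**The adversary's weights.** Let $\Lambda$ be linear on each interval $[p_{y-1},p_y]$, with
$$\Lambda(p_x)=M+\Gamma(n-x)+(n-x)^2\quad(0\le x\le n),$$
$$\Lambda(0)=\Lambda(p_0)+\Gamma D/2,\qquad\Lambda(p_{n+1})=0.$$
Write $\lambda_y=\Lambda(p_{y-1})-\Lambda(p_y)$. Each bristle of $C_y$ receives weight $\mu(z)=\lambda_y/N_y$. Each ordinary vertex receives weight $\mu(z)=m(z)/K$, where
$$m(z)=\begin{cases}m_c:=(\Gamma+2(n-c))/6&\text{if $z$ is a job bristle with centre }c,\\ M/D^+&\text{if $z$ is guarded},\\0&\text{otherwise.}\end{cases}$$
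The root has weight zero.

**Lemma 7 (Soundness).** If $G$ is not 3-colourable, then every search satisfies
$$\sum_z\mu(z)(\kappa(z)-Kd(z))\ge M.$$

*Proof (Sketch).* A descent costs the weight that is still unvisited, which is close to $M$ throughout phases $0,\dots,n$. Visiting a job bristle in phase $x$ costs a constant plus $(x-c)^2$. The stem lengths make the two intended ways of serving an edge equally expensive. If neither endpoint of some edge is close to a visit time, the search pays a large penalty. Otherwise, it enters the trunk more often than the nominal schedule does. Full proof in Appendices B.3 and B.4.

**Theorem 2 (Randomised search ratio).** Given a rooted tree $T$ with unit edge lengths and a rational $\theta$, deciding whether $\rho(T)\le\theta$ is NP-complete.

*Proof.* The condition is a linear feasibility problem over distributions on orders of first visits, with $|T|$ constraints apart from non-negativity. A basic feasible solution has support at most $|T|$ and polynomial bit size, so it is a certificate. Hardness follows from Lemmas 2, 6 and 7. ∎

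## 6 Value Computation

The reductions also limit how accurately the ratios can be computed efficiently.

**Corollary 1 (No FPTAS).** Unless P = NP, neither $\sigma$ nor $\rho$ has a fully polynomial-time approximation scheme on trees with unit edge lengths.

*Proof.* Both ratios are at most $|T|^2$, so it suffices to show that negative instances have ratio at least $2K-1+1/|T|$. For $\sigma$, this holds because it is a fraction with denominator at most $|T|$. For $\rho$, Appendix B.1 gives $\sum_z\mu(z)\le2M$, and we apply Lemmas 2 and 7. ∎

For $\rho$, an approximation scheme does exist. This is a routine combination of the duality in [11], multiplicative weights [9], and Sitters' polynomial-time approximation scheme for the TRP on trees with non-negative edge lengths [13].

**Proposition 1 (Approximating $\rho$).** For every fixed $\varepsilon>0$, a randomised search of ratio at most $(1+\varepsilon)\rho(T)$ can be found in polynomial time.

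*Proof.* Given a positive distribution $h$ on the non-root vertices, round each $h(z)/d(z)$ up to a multiple $k_z\varepsilon/|T|^3$. Replace $z$ by $k_z$ points at mutual distance zero. The scheme of [13] then returns a search with
$$\sum_zh(z)\,t_\omega(z)/d(z)\le(1+\varepsilon)(\rho(T)+\varepsilon).$$
Payoffs lie in $[1,|T|^2]$. Hence polynomially many multiplicative-weights updates of $h$ yield searches whose uniform mixture has ratio at most $(1+\varepsilon)(\rho(T)+\varepsilon)+\varepsilon$. Since $\rho(T)\ge1$, rescaling $\varepsilon$ completes the proof. ∎

## 7 Conclusion

We have shown that optimal deterministic and randomised competitive search are both NP-complete on trees, with no need for edge weights. For the randomised ratio, this also determines the approximability: there is a polynomial-time approximation scheme, but no fully polynomial one unless P = NP. Future work could ask whether the deterministic ratio has such a scheme, and whether hardness persists on trees of bounded degree.

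## References

1. S. Angelopoulos, C. Dürr, T. Lidbetter. The expanding search ratio of a graph. *Discrete Appl. Math.* 260, 2019.
2. S. Angelopoulos, T. Lidbetter. Competitive search in a network. *Eur. J. Oper. Res.* 286, 2020.
3. E. Arkin, D. Joneja, R. Roundy. Computational complexity of uncapacitated multi-echelon production planning problems. *Oper. Res. Lett.* 8, 1989.
4. G. Ausiello, S. Leonardi, A. Marchetti-Spaccamela. On salesmen, repairmen, spiders, and other traveling agents. *CIAC*, 2000.
5. P. Bonsma, J. Schulz, A. Wiese. A constant-factor approximation algorithm for unsplittable flow on paths. *SIAM J. Comput.* 43, 2014.
6. J. Bruno, P. Downey. Complexity of task sequencing with deadlines, set-up times and changeover costs. *SIAM J. Comput.* 7, 1978.
7. M. Chrobak, G. Woeginger, K. Makino, H. Xu. Caching is hard, even in the fault model. *Algorithmica* 63, 2012.
8. R. Fleischer, T. Kamphans, R. Klein, E. Langetepe, G. Trippen. Competitive online approximation of the optimal search ratio. *SIAM J. Comput.* 38, 2008.
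9. Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. *Games Econ. Behav.* 29, 1999.
10. M. Garey, D. Johnson. *Computers and Intractability*. Freeman, 1979.
11. E. Koutsoupias, C. Papadimitriou, M. Yannakakis. Searching a fixed graph. *ICALP*, pp. 280–289, 1996.
12. R. Sitters. The minimum latency problem is NP-hard for weighted trees. *IPCO*, 2002.
13. R. Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. *SODA*, 2014. arXiv:1307.4289.
14. W. Smith. Various optimizers for single-stage production. *Naval Res. Logist. Quart.* 3, 1956.

# Appendix

## A Proofs for Deterministic Search

We prove the two directions of Lemma 4, using Lemma 1.

### A.1 From Packings to Searches

Let $F'$ be a packing. The search first makes a depth-first tour of the skeleton outside the handle of $C_0$. It then performs rounds $y=0,\dots,2R$. In round $y$:

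1. If $y=2i-1$ with $i\le n$, it makes one excursion from the root for each $f=(i,j)$. This sweeps $A_f$, and also $B_f$ if $f\in F'$.
2. If $y=2(n+j)-1$ with $j\ge1$, it makes one excursion sweeping $B_f$ for each $f=(i,j)\notin F'$.
3. It sweeps $C_y$.

Every skeleton vertex is reached within the first $Z\le K$ descents, and so meets its deadline. The total number of descents into the skeleton is
$$Z'+Z+\sum_{f\notin F'}s_f\le Q.$$

By the end of round $y$, the search has visited all bristles of depth at most $D+y$. The only other bristles visited belong to brooms $B_f$ with $f\in F'$ and $\lceil y/2\rceil\in I_f$. There are at most $Uc_{\lceil y/2\rceil}$ of these. By (1), round $y$ ends within $K(D+y)$ descents, so all bristles meet their deadlines.

### A.2 From Searches to Packings

Suppose that $\kappa(z)\le Kd(z)$ for all $z$. Counting the bristles of depth at most $D+y$ and using (1) gives:

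> $(*)$ Among the first $K(D+y)$ descents, at most $Uc_{\lceil y/2\rceil}+Q$ are not first visits to bristles of depth at most $D+y$.

Let $\theta_y$ be the largest value of $\kappa$ on the bristles of $C_y$. Then
$$K(D+y-1)<\theta_y\le K(D+y).$$
Indeed, if the first inequality failed, all bristles of $C_0,\dots,C_y$ would be reached within $K(D+y-1)$ descents. By (1), this would give $J_y\ge K$, which is false.

Apply $(*)$ with $y=0$, where $c_0=0$. Every broom has more than $Q$ bristles, so every broom other than $C_0$ has a bristle with $\kappa>KD$.

Now let $z$ be a skeleton vertex outside the handle of $C_0$, with $d(z)\le D-1$. The search visits $z$ before time $\theta_0$, is outside its subtree at time $\theta_0$, and later visits a bristle below it. So $z$ is entered at least twice. There are at least $Z'-2Rb$ such vertices.

Let $F'$ consist of the pairs $f=(i,j)$ for which all bristles of $B_f$ have $\kappa\le\theta_{2i}$. For $f\notin F'$, the following events occur in order:

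1. the end of the stem of $f$ is visited;
2. a bristle of $C_0$ is visited, at time $\theta_0$;
3. a bristle of $A_f$ is visited, at a time in $(KD,\,K(D+2i-1)]$;
4. a bristle of $C_{2i}$ is visited, at time $\theta_{2i}$;
5. a bristle of $B_f$ is visited.

Every vertex of this stem is therefore entered at least three times.

All first visits occur within $K(D+2R)$ descents. Applying $(*)$ with $y=2R$, where $c_R=0$, we obtain
$$Z+(Z'-2Rb)+\sum_{f\notin F'}s_f\le Q.$$
Thus $S\sum_{f\in F'}a_f|I_f|\ge Sc^*-2Rb$. Since $S>2Rb$, integrality gives $\sum_{f\in F'}a_f|I_f|\ge c^*$.

Finally, let $f=(i,j)\in F'$ and $x\in I_f$. The bristles of $B_f$ have depth greater than $D+2x$, but are reached by time $\theta_{2i}\le K(D+2x)$. So $(*)$ with $y=2x$ gives
$$U\cdot\mathrm{load}_{F'}(x)\le Uc_x+Q.$$
Since $U>Q$, we have $\mathrm{load}_{F'}(x)\le c_x$. Hence $F'$ is a packing. ∎

## B Proofs for Randomised Search

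### B.1 Parameter Estimates

Let $E'=(n+2)(2E+4)$. We have $E\ge W\ge M$, $E'\le E^2$ and $\Gamma\ge2D$.

Let $r_y=(P_{y-1}+P_y+1)/2$. This is the mean rank of the bristles of $C_y$ among all clock bristles, when the clocks are swept in order. From (3),
$$Kd_y-\tfrac32<r_y+\alpha_y\le Kd_y-1,\qquad|P_y-Kp_y|\le E'.\tag{4}$$
The second bound follows by induction, since $P_y-Kp_y$ and $-(P_{y-1}-Kp_{y-1})$ differ by at most $2E+4$. Consequently, $N_y/(K(p_y-p_{y-1}))$ is within $1/(3E^2)$ of $1$.

Let $\tau$ be the piecewise linear function with $\tau(P_y)=p_y$ for $-1\le y\le n+1$. We use the following facts.

**(P1)** We have $|K\tau(k)-k|\le E'$. Every subinterval of $[0,p_{n+1}]$ of length $6$ contains $\tau(k)$ for at least $5K$ integers $0\le k<P_{n+1}$. Changing $k$ by at most $K$ changes $\tau(k)$ by less than $6$. Also, $N_y\ge5K$.

**(P2)** If $y<y'$, then a bristle of $C_y$ outweighs a bristle of $C_{y'}$ by at least $1/(4K)$. Indeed, the successive slopes of $-\Lambda$ are
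$$\Gamma/2,\qquad(\Gamma+2(n-y)+1)/6\quad(1\le y\le n),\qquad1/6.$$
Consecutive slopes decrease by at least $1/3$, and $K\lambda_y/N_y$ is within $1/100$ of the corresponding slope.

**(P3)** The number $\delta=\Lambda(0)-M$ satisfies $\delta\le\Gamma D$. Hence $(n+2)Z\delta\le M$ and $\frac32\Lambda(0)+1\le2M$.

**(P4)** We have $m(z)\le E$, so $\sum_zm(z)\le E^2$. Hence $E'\sum_zm(z)\le K$ and $\sum_z\mu(z)\le\Lambda(0)+1\le2M$.

### B.2 Proof of Lemma 6

Choose one of the three independent sets uniformly at random, and let $X$ be its complement. This is a vertex cover containing each vertex with probability $2/3$.

For each edge $e=uv$, assign both $A_e$ and $B_e$ to phase $u$ if $u\in X$. Otherwise, assign $A_e$ to phase $0$ and $B_e$ to phase $v$, noting that $v\in X$. Also choose $h$ uniformly from $\{1,\dots,D^+\}$. The search proceeds as follows.

- In phase $-1$, it tours the guarded vertices of depth at most $h$ in depth-first order, and then descends the handle of $C_0$.
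- In phase $x\ge0$, if $x=0$ or $x\in X$, it descends the trunk and sweeps the brooms assigned to $x$ in one depth-first tour. In either case, it then descends the handle of $C_{x+1}$.
- After phase $y-1$, it visits the bristles of $C_y$ in uniformly random order.

The expected number of descents into $z$ in phase $x$ is exactly $a_x(z)$. Every run makes at most $E\le K$ descents into ordinary vertices. We check each kind of vertex.

- A bristle of $C_y$ has $\mathbb E[\kappa]=r_y+\alpha_y\le Kd_y-1$, by (4).
- A job bristle visited in phase $x$ has $\kappa\le Kp_x+E'+E$. By (2), it has $\mathbb E[\kappa]\le Kd+E'+E$.
- Every skeleton vertex has $\kappa\le Kp_n+E'+E\le KD^+$. This meets the deadlines of deep vertices.
- A guarded vertex of depth $d$ is missed in phase $-1$ with probability $(d-1)/D^+$. Thus $\mathbb E[\kappa]\le E+K(d-1)\le Kd$.
- The handle of $C_0$ has $\kappa\le E\le K$.

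Finally, with independent probability $q=(E'+2E)/K$, precede this search by a depth-first tour of all ordinary vertices. For an ordinary vertex of depth $d\ge1$, we now have
$$\mathbb E[\kappa]\le(1-q)(Kd+E'+E)+qE\le Kd.$$
For a clock bristle, the expectation increases by at most $qE\le1$. All deadlines are therefore met, and Lemma 1 applies. ∎

### B.3 Accounting for the Weights

Fix a search. The *count* $k$ of a descent is the number of distinct clock bristles reached before it. Its *reading* is $\tau(k)$, and its *price* is the total weight of the clock bristles not reached before it. By (P2), the price is smallest when the clocks are swept in order. Hence
$$\text{price}\ge\Lambda(\text{reading}).\tag{5}$$
We write $\tau_z$ for the reading of the descent that first reaches $z$.

An *inversion* is a pair of clock bristles of different weights in which the lighter is reached first. Let $\mathrm{Inv}$ be the sum of the weight differences over all inversions. By adjacent exchanges,
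$$\sum_{z\text{ a clock bristle}}\mu(z)\,\mathrm{rank}(z)=\sum_y\lambda_yr_y+\mathrm{Inv},$$
where ranks are taken among clock bristles. Define
$$\Psi=\mathrm{Inv}+\sum_{\substack{\text{descents into}\\\text{ordinary vertices}}}\text{price}+\sum_{z\text{ ordinary}}m(z)\tau_z,$$
$$\Psi^*=\sum_{z\text{ ordinary}}\Big(m(z)d(z)+\sum_xa_x(z)\Lambda(p_x)\Big).$$

For a clock bristle, $\kappa$ is at least its rank plus the number of earlier descents into ordinary vertices. For an ordinary vertex, $\kappa(z)\ge K\tau_z-E'$ by (P1). Using (P4),
$$\sum_z\mu(z)\kappa(z)\ge\sum_y\lambda_yr_y+\Psi-1.$$
On the other hand, $\sum_{y>x}\lambda_y=\Lambda(p_x)$, so (4) gives
$$K\sum_z\mu(z)d(z)\le\sum_y\lambda_yr_y+\Psi^*+\tfrac32\Lambda(0).$$
Subtracting and using (P3), we obtain
$$\sum_z\mu(z)(\kappa(z)-Kd(z))\ge\Psi-\Psi^*-2M.\tag{6}$$

**Job costs.** For a centre $c$ and a reading $t$, define
$$\beta_c=\Lambda(p_c)+m_cp_c,\qquad\gamma_c(t)=\Lambda(t)+m_ct-\beta_c.$$
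Call $x=(t-D)/6$ the *position* of the reading $t$.

Direct calculation gives $\gamma_c(p_x)=(x-c)^2$ for $x=0,\dots,n$, and $\gamma_c$ is linear between these points. As a function of position, it has slope at most $-\Gamma$ for $x<0$, and at least $\Gamma-1\ge2n+1$ for $x>n$. Therefore
$$\gamma_c\ge(x-c)^2\quad\text{if }-1\le x\le n+1,\qquad\gamma_c\ge\Gamma-1\quad\text{otherwise.}\tag{7}$$

Let $\beta$ be the sum of $\beta_c$ over all job bristles. Let $Z_s$, $Z_d$ and $Z_g$ be the numbers of shallow, deep and guarded vertices, and set
$$\Psi_0=\beta+M\Big(Z_s+Z_d+Z_g+\sum_es_e\Big).$$

**Lemma B.1 (Nominal cost).** We have $\Psi^*\le\Psi_0+M(2nS/3+b+1)$.

*Proof.* By (2), a job bristle with centre $c$ contributes $\beta_c+\sum_xa_x(z)(x-c)^2$. Beyond the terms $\beta_c$, the bristles belonging to $e=uv$ contribute
$$\tfrac23W\big((v-u)u^2+u(v-u)^2\big)=\tfrac23Ms_e.$$

Nominal descents into deep vertices have price $\Lambda(p_n)=M$. Replacing the prices of nominal descents into shallow vertices by $M$ changes the sum by at most $(n+2)Z\delta\le M$.

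Apart from the last row of the table, each skeleton vertex is entered once. There are $2n/3$ further descents into each trunk vertex, and $1/3$ further into each stem vertex. The stem surplus $\frac13Ms_e$ combines with the bristle term to give $Ms_e$.

For a guarded vertex, the last row and the term $m(z)d(z)$ together give $M(1+1/D^+)$. These sum to at most $MZ_g+Mb$. Adding all contributions proves the claim. ∎

### B.4 Proof of Lemma 7

Suppose that $G$ is not 3-colourable. We show that every search has
$$\Psi\ge\Psi_1:=\Psi_0+M\big((2n/3+1)S-b(6n+18)-1\big).\tag{8}$$
Together with Lemma B.1, this gives
$$\Psi-\Psi^*\ge M(S-b(6n+19)-2)=3M.$$
Lemma 7 then follows from (6).

**Initial reductions.** By (5), each job bristle $z$ contributes at least $\beta_c+\gamma_c(\tau_z)$ to $\Psi$. The first descent into a deep vertex precedes all bristles of $C_{n+1}$, and so has price at least $\lambda_{n+1}=M$. Hence
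$$\Psi\ge\beta+MZ_d+\mathrm{Inv}+\sum_{z\text{ a job bristle}}\gamma_c(\tau_z).$$
Since $S+\sum_es_e\le Z$, we also have $\Psi_1\le\beta+MZ_d+\Gamma M$. We may therefore assume that both of the last two terms in the display are smaller than $\Gamma M\le K$.

**Representatives.** Call a reading *early* if it is below $D-6$, and *late* if it is above $D^+$. We apply the same words to descents and bristles.

In each job broom, choose as *representative* a bristle minimising $\gamma_c(\tau_z)$. It is neither early nor late. Otherwise, by (7), that broom alone would contribute at least $W(\Gamma-1)>\Gamma M$.

By (P1), at least $5K$ bristles of $C_0$ are not early, and at least $5K$ bristles of $C_{n+1}$ are not late. If some $C_y$ with $y\ge1$ had $K$ early bristles, there would be at least $5K^2$ inversions. The same holds if some $C_y$ with $y\le n$ had $K$ late bristles. By (P2), either case would give $\mathrm{Inv}>K$, so neither occurs.

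For $y\ge1$, we can thus choose as representative of $C_y$ its first bristle that is not early. For $C_0$, we choose its first bristle. None of these is late.

**Selected descents.** For each shallow vertex $z$, we select descents into $z$ as follows.

- Suppose $z$ lies on the handle of $C_y$. Select the last descent into $z$ before the representative of $C_y$ is reached. Between the two, the search stays below $z$. For $y\ge1$, it reaches only early bristles of $C_y$ in this period, and there are fewer than $K$ of them. By (P1), the selected descent then has reading at least $D-12$.
- Suppose $z$ lies on the trunk, a stem or a job handle. For each distinct reading among the representatives below $z$, take one such representative and select the last descent into $z$ before it is reached. No clock bristle lies below $z$, so this descent has the same reading as the representative. These descents are therefore distinct.

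No selected descent is late. By (5), each has price at least $\Lambda(D^+)=M-1$.

Let $Y$ be the set of positions of the job representatives. Call an edge *split* if its two representatives have different positions. The number of selected descents is
$$Z_s+(|Y|-1)S+\sum_{e\text{ split}}s_e.\tag{9}$$

**Guarded vertices.** Let $z$ be guarded. If $\tau_z\ge D-12$, then
$$m(z)\tau_z\ge M\big(1-(6n+18)/D^+\big).$$
Otherwise, the first descent into $z$ was not selected, and its price is at least $M$. Since $Z_g\le bD^+$, the guarded vertices make a further contribution to $\Psi$ of at least
$$MZ_g-Mb(6n+18).\tag{10}$$

**Edges.** For $e=uv$, let $\Delta_e$ be the distance between the sets $\{u,v\}$ and $Y$.

If $e$ is not split, let $x$ be the common position of its representatives. By (7), its $\gamma$-terms sum to at least
$$W\big((v-u)x^2+u(x-v)^2\big)=Ms_e+Wv(x-u)^2.$$
If $e$ is split, the $\gamma$-terms of $B_e$ sum to at least $Wu\Delta_e^2$. The additional stem descents in (9) cost at least $(M-1)s_e$. In both cases, $e$ contributes at least
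$$(M-1)s_e+W\Delta_e^2.\tag{11}$$

If some $\Delta_e\ge1/2$, then $W\Delta_e^2\ge nSM\ge(2n/3+1)SM$. Otherwise, the vertices of $H$ at distance less than $1/2$ from $Y$ form a vertex cover of size at most $|Y|$. Lemma 5 then gives $|Y|-1\ge2n/3+1$. Either way, the terms $W\Delta_e^2$ and the additional trunk descents in (9) together cost at least $(M-1)(2n/3+1)S$.

Combining this with (9), (10) and (11), we obtain
$$\Psi\ge\beta+MZ_d+(M-1)\Big(Z_s+\sum_es_e+(2n/3+1)S\Big)+MZ_g-Mb(6n+18).$$
The expression in large parentheses is at most $(n+1)Z\le M$. This proves (8). ∎
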